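\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{crrr}{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\spi}{\mathbf{s}}
\newcommand{\hfp}{HF^+}
\newcommand{\cfk}{CFK^\infty}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of Rasmussen's theorem on two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Rasmussen's description of $\hfp$ for surgeries on a two-bridge
knot. The main step is a diagram chase, valid over $\Z$, which makes the
complex of a torus knot a direct summand of the complex of the given knot.
\end{abstract}

\maketitle

\section{Introduction}

Surgeries on two-bridge knots were among the first three-manifolds whose
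Ozsv\'ath-Szab\'o Floer homology was computed. Rasmussen \cite{Ra} found that
the answer is very nearly the same as for a torus knot. In this paper we prove
his theorem by a direct comparison, in which neither side has to be computed.

Write $K^n$ for the $n$-surgery on $K$, and $\spi_k$ for its
$\mathrm{Spin}^c$ structures in the usual labeling, so that $c_1(\spi_k)=2k$
on $K^0$. All coefficients are integral. As in \cite{Ra}, the right-handed
trefoil has signature $\sigma=2$.

\begin{tm}[Rasmussen]\label{main}
Let $K$ be a two-bridge knot, and let $T$ be the $(2,2m+1)$ torus knot with
$\sigma(T)=\sigma(K)$. For every $k\in\Z$ there is an isomorphism of relatively
graded $\Z[u]$ modules
\[
\hfp(K^0,\spi_k)\cong Q_k\oplus\hfp(T^0,\spi_k),
\]
where $Q_k$ is a free abelian group lying in a single grading. More generally,
for every integer $n$,
\[
\hfp(K^n,\spi_k)\cong\hfp(T^n,\spi_k)\oplus\bigoplus_{s\in k+n\Z}Q_s .
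\]
\end{tm}

The explicit formulas of \cite{Ra} for large surgeries and for the zero surgery
then come down to the homology of a path (Theorem~\ref{explicit}). So does his
formula for the correction term.

\begin{crrr}[Rasmussen]\label{dinv}
For a two-bridge knot, $d(K^1)=\min(0,-2\lceil\sigma(K)/4\rceil)$.
\end{crrr}

Two other routes to these results are known. Ozsv\'ath and Szab\'o
\cite{OSalt} compute the groups for all alternating knots, starting from
Kauffman states and passing from large surgeries to $K^0$ by the exact
triangle. Alternatively, one can decompose the knot Floer complex into a
staircase and squares. Petkova \cite[Lemma 7]{Pe} did this over $\mathbf F_2$
by a case analysis of changes of basis. Wells \cite[Theorem 4.9]{We} did it over
$\mathbf Q$, by viewing the complex as a module over an exterior algebra,
removing the free summands, and applying Gabriel's theorem to what is left.

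We use the same decomposition, and our contribution is its proof. We remove the
staircase first, by constructing maps to it and from it. One short lemma
supplies both maps and also shows that the complement consists of squares.
Nothing has to be classified, and no field is needed. The lemma is in the
spirit of the freeness criterion of Adams and Margolis \cite{AM}; over
$\mathbf F_2$, the decomposition is closely related to a theorem of Adams and
Priddy \cite{AP} on invertible modules. The idea of comparing two knot
complexes by tensoring one with the dual of the other appears in work of
Hom~\cite{Ho}.

The argument runs as follows. In section 2 we read the gradings off a genus one
Heegaard diagram. Section 3 contains the decomposition, and section 4 deduces
Theorem~\ref{main}. The explicit formulas are in section 5, and section 6
comments on other knots. Beyond the foundations of the theory, the proof of
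Theorem~\ref{main} quotes the classical normal form and signature formula for
two-bridge knots, and the surgery formula of Ozsv\'ath and Szab\'o, which holds
for every knot. No result of \cite{Ra} is used.

\section{Two-bridge knots}

A doubly pointed Heegaard diagram for a knot in $S^3$ assigns to each generator
a Maslov grading $\gr$ and an Alexander grading $A$ \cite{OSknot,Rth}. If
$\phi$ is a Whitney disk from $x$ to $y$, then
\begin{equation}\label{gradings}
\gr(x)-\gr(y)=\mu(\phi)-2n_w(\phi),\qquad A(x)-A(y)=n_z(\phi)-n_w(\phi).
\end{equation}
The generator of $\widehat{HF}(S^3)$ has $\gr=0$ when computed with the
basepoint $w$ alone, and $\gr-2A=0$ when computed with $z$ alone. The goal of
this section is the following.

\begin{prop}\label{thin}
The two-bridge knot $K=K(p,q)$ has a diagram with $p$ generators, all of which
satisfy $\gr=A-\sigma(K)/2$.
\end{prop}

This is known. Genus one diagrams for these knots appear in
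\cite[Section 6]{OSknot} (see also \cite{GMM}), and the count of signs below is
the genus one form of Rasmussen's \cite[Lemma 3.4]{Ra}. We include a proof.

\subsection{Schubert normal form}

Let $p>0$ and $q$ be odd and coprime. The quotient of $\R^2$ by the group
generated by half-turns about the points of $\Z^2$ is a sphere $S\subset S^3$
with four marked points, indexed by $\Z^2/2\Z^2$. The lines $\{0\}\times\R$ and
$\{1\}\times\R$ project to disjoint arcs $U_0$ and $U_1$. The segments from
$(0,0)$ to $(p,q)$ and from $(0,1)$ to $(p,q+1)$ project to disjoint arcs $O$
and $O'$. Pushing $U_0,U_1$ below $S$ and $O,O'$ above it gives the Schubert
normal form of $K(p,q)$.

Every two-bridge knot arises in this way with $|q|<p$ \cite[Chapter 12]{BZ}.
The knots $K(p,\pm1)$ are the $(2,p)$ torus knots of both chiralities, and
$K(1,1)$ is the unknot. By \cite[Theorem 9.3.6]{Mu},
\begin{equation}\label{sig}
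\sigma(K(p,q))=\pm\sum_{r=1}^{p-1}(-1)^{\lfloor rq/p\rfloor},
\end{equation}
where the overall sign is a matter of convention, independent of $p$ and $q$.

\subsection{A Heegaard diagram}

Transfer a tubular neighborhood of the overbridge $O$ from the upper ball to
the lower one. This gives a genus one splitting of $S^3$, whose surface is $S$
with a tube attached at the marked points $(0,0)$ and $(1,1)$. We call these
points the \emph{feet}. The knot meets the surface in $z=(0,1)$ and $w=(1,0)$.

Let $\alpha$ be the image of $\{\frac12\}\times\R$, and let $\beta$ be the arc
$O\subset S$, closed up along the tube. Then $\alpha$ bounds a disk separating
the two underbridges, and $\beta$ bounds the disk between $O$ and its
push-off. These are meridian disks of the two solid tori. They miss $K$, and
cutting along them leaves two balls, each meeting $K$ in an unknotted arc. So we
have a doubly pointed diagram for $K$. Its generators $x_1,\dots,x_p$ lie in
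order along $O$, with $x_r$ at abscissa $r-\frac12$.

\subsection{Proof of Proposition~\ref{thin}}

The circle $\alpha$ cuts $S$ into disks $D_0\supset U_0$ and $D_1\supset U_1$.
Each contains one foot and one basepoint, with $z\in D_0$ and $w\in D_1$. The
arc of $O$ from $x_r$ to $x_{r+1}$ lies in $D_{r\bmod 2}$ and crosses
$U_{r\bmod 2}$ exactly once, at $(r,rq/p)$. It therefore separates the foot
from the basepoint, and cuts off an embedded bigon $B_r$ containing the
basepoint. This bigon has $\mu=1$. By \eqref{gradings}, the differences in
$\gr$ and in $A$ between its source and its target are both $1$ if $r$ is even,
and both $-1$ if $r$ is odd. Hence $\gr=A-\tau$ for some constant $\tau$.

To find $\tau$, first forget $z$. We can then push the nested bigons
$B_2,B_4,\dots,B_{p-1}$ across $\alpha$, by an isotopy supported away from $w$
and $x_1$. Only $x_1$ survives, so $\gr(x_1)=0$ and $A(x_1)=\tau$. In the same
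way, forgetting $w$ and removing $B_1,B_3,\dots,B_{p-2}$ gives
$\gr(x_p)-2A(x_p)=0$, so $A(x_p)=-\tau$.

Now put $\ell=\lfloor rq/p\rfloor$. The basepoint in $B_r$ is whichever of
$(r,\ell)$ and $(r,\ell+1)$ has odd coordinate sum. Thus $(-1)^{r+\ell}$
determines the side of $\beta$ on which $B_r$ lies, and so determines which
corner is its source. Multiplying by the sign $(-1)^r$ found above, we get
$A(x_r)-A(x_{r+1})=\pm(-1)^{\ell}$, with a sign independent of $r$, $p$ and $q$.
Summing over $r$ and using \eqref{sig} gives $2\tau=\pm\sigma(K)$, again with a
universal sign. The sign is $+$, since the right-handed trefoil has
$\gr=A-1$. \qed

\section{Splitting the complex}

By a \emph{module} we mean a finitely generated, graded, free abelian group $M$
with maps $a$ and $b$ of degrees $-1$ and $+1$ such that
\[
a^2=b^2=ab+ba=0.
\]
It has \emph{type $\tau$} if $H(M,a)$ is a single $\Z$ in degree $\tau$ and
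$H(M,b)$ is a single $\Z$ in degree $-\tau$. A module determines a complex
$C(M)=\bigoplus_{i,j\in\Z}M_{j-i}$, graded by $i+j$, with
\[
\partial[x,i,j]=[ax,i,j-1]+[bx,i-1,j],\qquad u[x,i,j]=[x,i-1,j-1].
\]

Let $K$ be a two-bridge knot, and put $\tau=\sigma(K)/2$. Let $M$ be the free
abelian group on $x_1,\dots,x_p$, graded by $A$. The complex $\cfk(K)$ is
generated by the triples $[x_r,i,j]$ with $j-i=A(x_r)$. By
Proposition~\ref{thin}, such a triple has Maslov grading
$\gr(x_r)+2i=i+j-\tau$. The differential commutes with $u$, lowers this grading
by one, and raises neither $i$ nor $j$. So it has the form displayed above, and
$\partial^2=0$ says that $M$ is a module. The column $i=0$ is $(M,a)$ and the
row $j=0$ is $(M,b)$. Each computes $\widehat{HF}(S^3)$, which is $\Z$ in Maslov
grading zero. Thus, up to a shift in grading,
\[
\cfk(K)=C(M),\qquad\text{where $M$ has type $\tau$ and rank $p$.}
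\]

We need two examples. A \emph{square of degree $s$} is a module with basis
$x,ax,bx,abx$, where $x$ has degree $s$. The \emph{staircase} $N_\tau$ has one
basis element $e_s$ in each degree $|s|\le|\tau|$. Call $e_s$ a \emph{vertex}
if $s\equiv\tau\bmod 2$, and an \emph{edge} otherwise. We set
\[
ae_s=e_{s-1},\qquad be_s=-e_{s+1}
\]
on the edges if $\tau\ge0$, and on the vertices if $\tau<0$. (Terms with
subscripts out of range are zero.) Both maps vanish on the other basis
elements. Then $N_\tau$ has type $\tau$, with homologies generated by $e_\tau$
and $e_{-\tau}$.

\begin{prop}\label{split}
Every module of type $\tau$ is the direct sum of $N_\tau$ and some squares.
\end{prop}

\subsection{A diagram chase}

Call an element of a module \emph{closed} if both $a$ and $b$ kill it.

\begin{lem}\label{chase}
If $(M,a)$ and $(M,b)$ are exact in all degrees $\ge s$, then every closed
$y\in M_s$ lies in $ab(M_s)$.
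\end{lem}

\begin{proof}
We use descending induction on $s$, starting where $M_s=0$. Write $y=ay'$. Then
$by'\in M_{s+2}$ is closed, so by induction $by'=abz'=-baz'$ for some
$z'\in M_{s+2}$. Thus $b$ kills $y'+az'\in M_{s+1}$, and so $y'+az'=bz$ for
some $z\in M_s$. Applying $a$ gives $y=abz$.
\end{proof}

\begin{lem}\label{lift}
If $M$ and $N$ have type $\tau$, then every degree zero chain map
$f_0\colon(M,a)\to(N,a)$ is homotopic to one which also commutes with $b$.
\end{lem}

\begin{proof}
The group $\Hom_\Z(M,N)$ is a module, with
\[
\mathbf af=af-(-1)^{\deg f}fa,\qquad \mathbf bf=bf-(-1)^{\deg f}fb.
\]
It has type $0$. Indeed, $(M,a)$ and $(N,a)$ are finite free complexes, so both
are homotopy equivalent to $\Z$ in degree $\tau$; the same holds for $b$, with
$-\tau$ in place of $\tau$. Since $\mathbf af_0=0$, the element $\mathbf bf_0$
is closed of degree $1$. By Lemma~\ref{chase}, it equals $\mathbf{ab}z$ for some
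$z$ of degree $1$. Then $f_0+\mathbf az$ is closed, and is the map we want.
\end{proof}

\subsection{Proof of Proposition~\ref{split}}

Let $M$ have type $\tau$. Applying Lemma~\ref{lift} to a homotopy equivalence
$(N_\tau,a)\simeq(M,a)$ and to its inverse, we get module maps
\[
N_\tau\xrightarrow{\ f\ }M\xrightarrow{\ f'\ }N_\tau
\]
whose composition is the identity on $H(N_\tau,a)$. The composition multiplies
each $e_s$ by an integer. These integers are all equal, because consecutive
basis elements are joined by $a$ or by $b$, and the integer for $e_\tau$ is $1$.
So $f'f$ is the identity, and $M\cong N_\tau\oplus P$ with $P=\ker f'$.

The first summand carries all the homology, so $(P,a)$ and $(P,b)$ are exact.
By Lemma~\ref{chase}, $ab$ maps $P$ onto its subgroup of closed elements. This
subgroup is free, so it is the isomorphic image of a graded subgroup
$F\subset P$. We claim that
\[
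P=F\oplus aF\oplus bF\oplus abF.
\]
If $x_0+ax_1+bx_2+abx_3=0$ with all $x_r\in F$, then applying $ab$, $b$ and $a$
in turn shows that every $x_r$ is zero. Conversely, given $x\in P$, subtract an
element of $F$ to arrange that $abx=0$. Then $bx$ and $ax$ are closed, so
$bx=abx_1$ and $ax=abx_2$ with $x_1,x_2\in F$. Now $x+ax_1-bx_2$ is closed, and
so lies in $abF$. This proves the claim. A homogeneous basis of $F$ therefore
splits $P$ into squares. \qed

\section{Using the surgery formula}

\subsection{Review of the formula}

Let $C=\cfk(K)$ for any knot $K\subset S^3$. Put
\[
A_s^+=C/C\{i<0,\ j<s\},\qquad \TT=\Z[u,u^{-1}]/u\Z[u].
\]
The quotient complexes $C\{i\ge0\}$ and $C\{j\ge0\}$ both represent
$CF^+(S^3)$. Choose graded homotopy equivalences $\rho$ and $\rho'$ over $\Z[u]$
from these complexes to $\TT$. Each is unique up to homotopy and sign, since the
graded automorphisms of $\TT$ are $\pm1$. Define
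\[
v_s\colon A_s^+\to C\{i\ge0\}\xrightarrow{\rho}\TT,\qquad
v'_s\colon A_s^+\to C\{j\ge s\}\xrightarrow{u^s}C\{j\ge0\}\xrightarrow{\rho'}\TT,
\]
where the first arrows are projections. In high gradings $v_0$ and $v_0'$ are
isomorphisms on homology, and we choose signs so that their sum vanishes there.

\begin{thrm}[Ozsv\'ath-Szab\'o]\label{cone}
As relatively graded $\Z[u]$ modules:
\begin{enumerate}
\item For $n\gg0$ and $|k|\le n/2$, we have $\hfp(K^n,\spi_k)\cong H(A_k^+)$.
\item For every $n\in\Z$, $\hfp(K^n,\spi_k)$ is the homology of the mapping cone
of the map
\[
\bigoplus_{s\in k+n\Z}A_s^+\longrightarrow\bigoplus_{s\in k+n\Z}\TT_s
\]
which sends $A_s^+$ to $\TT_s$ by $v_s$ and to $\TT_{s+n}$ by $v_s'$. Here each
$\TT_s$ is a copy of $\TT$. When $n=0$, the map is $v_k+v_k'$.
\item With twisted coefficients in $\Z[\theta^{\pm1}]$, the group
$\underline{HF}^+(K^0,\spi_0)$ is the homology of the cone of
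$v_0+\theta v_0'\colon A_0^+[\theta^{\pm1}]\to\TT[\theta^{\pm1}]$.
\end{enumerate}
\end{thrm}

These are Theorems 2.3 and 1.1 and Section 4.8 of \cite{OSint}; for $n=0$ see
also \cite[Section 3]{Ni}. There the target is $C\{i\ge0\}$, and composing with
$\rho$ gives the form above. Our choice of sign is forced: the other would make
$\hfp(K^0,\spi_0)$ a $2$-torsion group in high gradings, whereas
$HF^\infty(K^0,\spi_0)$ is free \cite[Theorem 10.1]{OSprop}.

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{split}, $\cfk(K)=C(N_\tau)\oplus C(P)$, where $P$ is a sum
of squares. The module of $T=K(2|\tau|+1,\pm1)$ has type $\tau$ and rank
$2|\tau|+1$, which leaves no room for squares. So $\cfk(T)=C(N_\tau)$.

A square of degree $s$ contributes to $C(P)$ one unit square in the plane for
each upper right corner $(i,j)$ with $j-i=s$. Reversing the vertical arrows
($ax\mapsto x$, $abx\mapsto bx$) gives a contraction which commutes with $u$ and
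preserves $i$. Thus $C(P)\{i\ge0\}$ is contractible, and by symmetry so is
$C(P)\{j\ge0\}$. We may therefore take $\rho$ and $\rho'$ to vanish on the
summands coming from $P$, and to agree with the maps for $T$ on those coming
from $N_\tau$. The mapping cone for $K$ is then the direct sum of the cone for
$T$ and the complexes $A_s^+(P)$, for $s\in k+n\Z$.

It remains to identify $Q_s=H(A_s^+(P))$. The quadrant $\{i<0,\ j<s\}$ meets a
unit square in nothing, in one side, in the whole square, or in the lower left
corner alone. In the first three cases the quotient is acyclic. The last occurs
exactly when the upper right corner is $(0,s)$, and then the quotient has
homology $\Z$ in grading $s-1$. So $Q_s$ is free and lies in grading $s-1$, with
one generator for each square of degree $s$. \qed

\section{Computing the homology}

We now make the groups explicit. Write the symmetrized Alexander polynomial as
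$\Delta_K(t)=\sum\delta_it^i$, let $\tau=\sigma(K)/2$, and put
\[
c_k=\sum_{i>|k|}(i-|k|)\,\delta_i,\qquad
h_k=\max\Bigl(0,\Bigl\lceil\frac{|\tau|-|k|}{2}\Bigr\rceil\Bigr),\qquad
V_k=\ker u^{h_k}\subset\TT .
\]

\begin{thrm}[{\cite[Theorem 4.1 and Proposition 5.1]{Ra}}]\label{explicit}
Let $K$ be a two-bridge knot. Then $Q_k$ has rank $|c_k-h_k|$. For $k\ge0$ and
$n\gg0$,
\[
\hfp(K^n,\spi_{\pm k})\cong
\begin{cases}
Q_k\oplus\TT&\text{if }\tau\ge0,\\
Q_k\oplus V_k\oplus\TT&\text{if }\tau<0.
\end{cases}
\]
Up to an overall shift, $Q_k$ lies in grading $k-1$, the bottom of $V_k$ in
grading $2k+\tau$, and the bottom of $\TT$ in grading $\tau-2h_k$ if $\tau\ge0$
and $\tau$ if $\tau<0$. Moreover,
\begin{align*}
\hfp(K^0,\spi_k)&\cong Q_k\oplus V_k\qquad(k\ne0),\\
\hfp(K^0,\spi_0)&\cong Q_0\oplus\TT\oplus\TT,\\
\underline{HF}^+(K^0,\spi_0)&\cong(Q_0\oplus V_0)[\theta^{\pm1}]\oplus\TT .
\end{align*}
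\end{thrm}

\noindent\textbf{Remark.} In \cite{Ra} the rank of $Q_k$ is printed as
$|c_k+(-1)^{k-\tau}h_k|$. The sign is a slip: for the $(2,5)$ torus knot and
$k=0$ it gives $2$ rather than $0$. The formula above agrees with
\cite[Theorem 1.4]{OSalt}.

\subsection{The rank of $Q_k$}

We have $\Delta_K=1+(t-2+t^{-1})\sum_kc_kt^k$, and for the torus knot $c_k=h_k$.
On the other hand, $\Delta_K=\sum_r(-1)^{\gr(x_r)}t^{A(x_r)}$. A square of
degree $k$ contributes $(-1)^{k-\tau+1}(t-2+t^{-1})t^k$ to this sum. So there
are $|c_k-h_k|$ such squares.

\subsection{The torus knot}

By section 4.2, the rest of Theorem~\ref{explicit} need only be checked for
$C(N_\tau)$. By conjugation symmetry \cite{OSprop}, we may assume $k\ge0$. Let
$g=|\tau|$.

For each $d\equiv g\bmod2$, the generators on the line $i+j=d$ are the vertices
of a path $\Pi_d$, with $i$ running from $(d-g)/2$ to $(d+g)/2$. Its edges lie
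on a neighboring line. By definition, $C(N_\tau)$ is the sum of the chain
complexes of these paths if $\tau\ge0$, and of their cochain complexes if
$\tau<0$. The map $u$ identifies $\Pi_d$ with $\Pi_{d-2}$.

Below, $v$ and $v'$ are the maps induced by $v_k$ and $v_k'$ on homology, and
$\epsilon$ is a sign, equal to $-1$ when $k=0$. In each case $H(A_k^+)$ lies in
a single parity, so the homology of the cone is the direct sum of a kernel and
a cokernel. Note also that $1+\epsilon u^k$ is an automorphism of $\TT$ when
$k>0$.

\medskip\noindent\textbf{Case 1: $\tau\ge0$.}
Here $A_k^+$ is the sum of the chain complexes of the $\Pi_d$ relative to the
subpaths spanned by the vertices with $d-k<i<0$. Such a subpath is nonempty
exactly when $d\le\min(k,g)-2$, and then the relative homology vanishes.
Otherwise the homology is $\Z$, generated by any vertex. So $H(A_k^+)\cong\TT$,
with bottom in grading $g-2h_k$. Likewise, the homologies of $C\{i\ge0\}$ and
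$C\{j\ge k\}$ begin in gradings $g$ and $g+2k$. Thus we may write
\[
v=u^{h_k},\qquad v'=\epsilon u^{h_k+k}.
\]
If $k>0$, then $v+v'$ is onto with kernel $V_k$. If $k=0$, then $v+v'=0$, while
$v+\theta v'=(1-\theta)u^{h_0}$ has kernel $V_0[\theta^{\pm1}]$ and
cokernel~$\TT$.

\medskip\noindent\textbf{Case 2: $\tau<0$.}
Let $I_d$ and $J_d$ be the subpaths spanned by the vertices with $i\ge0$ and
with $j\ge k$. Then $A_k^+$ is the sum of the cochain complexes of the
$I_d\cup J_d$. Its homology consists of the locally constant functions, and $v$
and $v'$ record, up to sign, their values on $I_d$ and $J_d$.

Now $I_d$ is nonempty when $d\ge-g$, and $J_d$ is nonempty when $d\ge2k-g$. If
both are nonempty, they meet exactly when $d\ge k$. The constant functions thus
form a copy of $\TT$ with bottom in grading $-g$. It has the complement
$\ker v$, which is $\Z$ in each of the $h_k$ gradings $d$ with $2k-g\le d<k$,
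and which $v'$ identifies with $V_k$. So $H(A_k^+)\cong\TT\oplus V_k$, with
\[
v(x,y)=x,\qquad v'(x,y)=\epsilon(u^kx+y).
\]
If $k>0$, then $v+v'$ is onto, with kernel isomorphic to $V_k$. If $k=0$, then
$(v+\theta v')(x,y)=(1-\theta)x-\theta y$. This map has cokernel
$\TT/V_0\cong\TT$. Since $1-\theta$ is injective on
$(\TT/V_0)[\theta^{\pm1}]$, its kernel is isomorphic to $V_0[\theta^{\pm1}]$.
The untwisted map $(x,y)\mapsto-y$ has kernel and cokernel both isomorphic
to~$\TT$.

\medskip
Together with Theorem~\ref{cone}, this proves Theorem~\ref{explicit}. \qed

\subsection{Fr{\o}yshov's invariant}

For any knot, if $v_0$ acts as $u^m$ on the submodule
$\bigcap_ru^rH(A_0^+)\cong\TT$, then $d(K^1)=-2m$
\cite[Proposition 1.6]{NW}. We found $m=h_0=\lceil\sigma(K)/4\rceil$ in Case~1,
and $m=0$ in Case~2. This gives Corollary~\ref{dinv}.

\section{Other knots}

All that sections 3--5 require of $K$ is a diagram on which $A-\gr$ is a
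constant $\tau$. For any such knot, Theorems~\ref{main} and~\ref{explicit} hold
over $\Z$ with $2\tau$ in place of the signature. In particular, the argument
applies to the Kauffman state diagrams of alternating knots \cite{OSalt}.

\end{document}
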